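\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}

\title{Lower Bounds for the Discriminant of a Cayley Fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Majewski and Rzemieniecki showed that a Cayley fibration of a closed manifold with holonomy $\Spin(7)$ has at least one singular fiber. We prove that, if the fibers are irreducible, the discriminant has positive two-dimensional Hausdorff measure, with one possible exceptional topological type. For holonomy $\SU(4)$ and $\Sp(2)$ the same bound holds without exception. For reducible fibers we obtain a discriminant of positive length under a condition on the Betti numbers. We also prove a $10/8$-type inequality for non-spin families of spin $4$-manifolds, which extends the spinnability theorem of those authors to other fibers and to bases of any dimension.
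\end{abstract}

\section{Introduction}

A torsion-free $\Spin(7)$-structure on an $8$-manifold $X$ is given by a parallel $4$-form $\Phi$, and the submanifolds calibrated by $\Phi$ are called Cayley. A basic invariant of a fibration $\pi\colon X\to B$ by Cayley submanifolds is its discriminant $\Delta\subset B$, the set over which the fibers degenerate. This paper asks how small $\Delta$ can be.

For calibrated fibrations one expects degeneration in codimension at most two. The discriminant of a holomorphic Lagrangian fibration of an irreducible hyperk\"ahler manifold is a divisor \cite{HO}. Baraglia \cite{Ba10} proved that coassociative fibrations of closed manifolds with holonomy $G_2$ have singular fibers, and suggested that under reasonable hypotheses these occur in codimension two, as they do in Donaldson's programme \cite{Do16}. For holonomy $\Spin(7)$, the best result we know of is the theorem of Lin, Majewski and Rzemieniecki \cite[Theorem A]{LMR} that $\Delta\neq\emptyset$.

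We allow $\pi$ to be merely continuous over $\Delta$, and ask only that the singular fibers have dimension at most four (Definition \ref{def}). A fiber is \emph{irreducible} if its fourth Betti number is one. For the support of a Cayley cycle, this says that the regular part is connected. We write $\cH^d$ for $d$-dimensional Hausdorff measure.

\begin{main}\label{A}
Let $(X,\Phi)$ be a closed simply-connected torsion-free $\Spin(7)$-manifold and $\pi\colon X\to B$ a Cayley fibration with irreducible fibers. Then $\cH^2(\Delta)>0$, unless one of the following holds:
\begin{enumerate}
\item $X$ is a Riemannian product of two $K3$ surfaces, and the regular fibers of $\pi$ are fibers of one of the two projections.
\item The holonomy is $\Spin(7)$, $(b^2,b^3,b^4)(X)=(49,0,140)$, the base is homeomorphic to $\#^3\overline{\mathbb{CP}}{}^2$, every fiber has the Betti numbers of the elliptic surface $E(4)$, and $\Delta\neq\emptyset$.
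\end{enumerate}
\end{main}

Setting $\Delta=\emptyset$ recovers \cite[Theorem A]{LMR} and extends it to holonomy $\SU(4)$ and $\Sp(2)$. The exponent $2$ in Theorem \ref{A} cannot be raised. Indeed, a general hypersurface of bidegree $(3,4)$ in $\mathbb{CP}^2\times\mathbb{CP}^3$ has holonomy $\SU(4)$ and is fibered over $\mathbb{CP}^2$ by irreducible quartic surfaces, with a complex curve as discriminant. Without irreducibility we prove the following.

\begin{main}\label{B}
Let $(X,\Phi)$ be as in Theorem \ref{A}, and let $\pi\colon X\to B$ be any Cayley fibration, with regular fiber $F$.
\begin{enumerate}
\item If $b^1(F)\neq0$, for instance if $F$ is a torus, then $\cH^2(\Delta)>0$.
\item If $b^3(X)\neq0$ or $b^2(X)\le21$, then $\cH^1(\Delta)>0$, so that $\Delta$ is uncountable. If the holonomy is $\Spin(7)$, this also holds for $23\le b^2(X)\le45$.
\end{enumerate}
\end{main}

We do not know whether the second case of Theorem \ref{A} occurs, or whether irreducibility can be dropped from that theorem.

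Our strategy follows that of \cite{LMR} for fiber bundles. The main new step is to show that a discriminant with $\cH^2(\Delta)=0$ and irreducible fibers contributes nothing to the cohomology of $X$. This uses duality and the Leray spectral sequence, in the spirit of Gross's study of special Lagrangian fibrations \cite{Gr}, where irreducibility of fibers also appears as a hypothesis. We find that $\sigma(F)=-16m$ for some $m\ge1$ and that
\[
m\big(b^2_-(B)-3b^2_+(B)-2\big)=2\hat A(X).
\]
For full holonomy this leaves $m=1$ and $m=2$. We exclude $m=1$ by an index computation over a $2$-sphere disjoint from $\Delta$, which needs no gauge theory. The case $m=2$, $\Delta=\emptyset$ is excluded by the next theorem.

\begin{main}\label{C}
Let $F$ be a closed simply-connected smooth spin $4$-manifold with $\sigma(F)=-16m<0$. Let $\pi\colon Y\to B$ be a smooth bundle with fiber $F$ and vertical tangent bundle $V\pi$, over a closed simply-connected manifold with torsion-free integral cohomology. If $n\ge1$ and $b^2_+(F)\le 2m+2n$, then
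\[
\binom{m+n-1}{n}\,w_2(V\pi)^n=0\in H^{2n}(Y;\Z_2).
\]
In particular, $w_2(V\pi)^n=0$ if $n$ is a power of $2$ and $F$ is homeomorphic to $E(2n)$ or $E(2n)\#(S^2\times S^2)$.
\end{main}

The cases of $E(2)$ and $E(4)$ over a $4$-dimensional base are \cite[Theorem B]{LMR}. The case $m=n=1$ goes back to \cite{BK,KM,Lin}, and for $n=1$ more is known by other methods; see \cite{Ko} and its references. For families with $w_2(V\pi)=0$, a $10/8$ theorem was proved by Baraglia \cite{Ba21}. We start from the twisted $\Pin(2)$-symmetry introduced in \cite{LMR} and observe that, on a circle bundle over $B$, it becomes an ordinary action of $\Pin(2)\times S^1$. Furuta's degree argument \cite{Fu}, in Bryan's formulation by characters \cite{Bry}, then replaces the desuspension and spectral sequence computations of \cite{LMR}.

\section{Spin(7)-Background}

In Sections 2--4, $(X,\Phi)$ is a closed simply-connected torsion-free $\Spin(7)$-manifold, oriented by $\Phi\wedge\Phi$. Cohomology means sheaf cohomology, with real coefficients unless others are shown. The following facts are standard; see \cite[Chapters 6, 7 and Section 10.6]{Jo}, and \cite{Ve} for the third item.

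\begin{theorem}\label{hol}
One has $48\hat A(X)=3\sigma(X)-\chi(X)$, and one of the following holds.
\begin{enumerate}
\item $\hat A(X)=1$, the holonomy is $\Spin(7)$, and $x\mapsto\int_Xx^2\cup[\Phi]$ is negative-definite on $H^2(X)$.
\item $\hat A(X)=2$, the holonomy is $\SU(4)$, $\Phi=\frac12\omega^2+\operatorname{Re}\Omega$ for a Calabi--Yau structure $(\omega,\Omega)$, and $h^{2,0}(X)=0$.
\item $\hat A(X)=3$, the holonomy is $\Sp(2)$, and the cup product $\operatorname{Sym}^2H^2(X)\to H^4(X)$ is injective.
\item $\hat A(X)=4$, $X=S_1\times S_2$ is a Riemannian product of $K3$ surfaces, and $\Phi-\vol_{S_1}-\vol_{S_2}$ has degree two in each factor.
\end{enumerate}
\end{theorem}

If $P$ is a Cayley plane, then so is $P^\perp$, their orientations multiply to that of $X$, and $\Phi$ induces an isomorphism \cite[Section 6]{Mc}
\begin{equation}\label{plus}
\Lambda^2_+P\cong\Lambda^2_+P^\perp .
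\end{equation}

\begin{definition}\label{def}
A \textbf{Cayley fibration} is a continuous surjection $\pi\colon X\to B$ onto a closed smooth $4$-manifold, together with a closed subset $\Delta\subsetneq B$, the \textbf{discriminant}, such that:
\begin{enumerate}
\item over $B\setminus\Delta$, the map $\pi$ is a smooth submersion whose fibers, called \textbf{regular}, are connected Cayley submanifolds;
\item every fiber $F_b=\pi^{-1}(b)$ has covering dimension at most $4$.
\end{enumerate}
The fiber $F_b$ is \textbf{irreducible} if $\dim H^4(F_b)=1$.
\end{definition}

We use two facts of dimension theory. A separable metric space with $\cH^{d+1}=0$ has covering dimension at most $d$ \cite[Chapter VII]{HW}. On a locally compact such space, $H^p_c$ vanishes for $p>d$ with coefficients in any sheaf \cite[Section II.16]{Bre}.

\begin{rem}
The support $Z$ of an integral cycle calibrated by $\Phi$ has finite $\cH^4$-measure, so it satisfies the second condition. Its singular set has dimension at most two \cite{Al}, so $H^4(Z)=H^4_c(Z_{\mathrm{reg}})$ has one generator for each component of the regular part. For a fiber bundle, connectedness of the fibers is no restriction, since $\pi$ lifts to the universal cover of $B$.
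\end{rem}

\section{Restricting the Topological Type of Cayley Fibrations with Small Discriminant}

Throughout this section $\pi\colon X\to B$ is a Cayley fibration with $\cH^2(\Delta)=0$. Thus $\Delta$ is nowhere dense and $\dim\Delta\le1$. The letter $D$ denotes either $B$ or an open coordinate ball in $B$, and we set
\[
D^\circ=D\setminus\Delta,\qquad U=\pi^{-1}(D),\qquad U^\circ=\pi^{-1}(D^\circ).
\]
For $D=B$ we write $B^\circ$ and $X^\circ$.

\begin{lemma}\label{gp}
The manifolds $B$ and $D^\circ$ are connected and simply-connected, and $\pi_2(B^\circ)\to H_2(B;\Z)$ is onto.
\end{lemma}

\begin{proof}
Let $g$ be a smooth map from a manifold $\Sigma$ of dimension at most two into a chart of $B$. The vectors $w\in\R^4$ for which $g+w$ meets $\Delta$ lie in a locally Lipschitz image of $\Sigma\times\Delta$, and $\cH^4(\Sigma\times\Delta)=0$. Working chart by chart, we can therefore push paths, discs and $2$-spheres off $\Delta$ by small homotopies, keeping their boundaries fixed if these already avoid $\Delta$. By the Hurewicz theorem, it remains only to show that $\pi_1(B)=1$.

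Lift $\pi$ to a map $\tilde\pi$ into the universal cover $p\colon\tilde B\to B$. The same argument shows that $p^{-1}(B^\circ)$ is connected. Its subset $\tilde\pi(X^\circ)$ is open because $\tilde\pi$ is a submersion on $X^\circ$, and closed because $X$ is compact. So for $b\in B^\circ$ the connected fiber $F_b$ maps onto $p^{-1}(b)$, and the covering is trivial.
\end{proof}

Hence $X^\circ\to B^\circ$ is a fiber bundle, whose fibers $F$ all have the same volume $v=\int_F\Phi>0$. We orient $B$ by the horizontal Cayley planes. Every class $c\in H^4_c(D)$ has a representative supported in $D^\circ$, so
\begin{equation}\label{fub}
\int_U\pi^*c\cup y=\int_Dc\cdot\int_Fy\qquad\text{for all }y\in H^4(U).
\end{equation}
Since $\pi$ is proper, the stalk of $R^q\pi_*\R$ at $b$ is $H^q(F_b)=\varinjlim_{D\ni b}H^q(U)$. Each $U$ contains a regular fiber, so $[\Phi]$ is nonzero in $H^4(F_b)$ for every $b\in B$.

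Some statements below require the following hypothesis:
\begin{equation}\tag{$*$}\label{star}
\text{all fibers are irreducible, or }\dim\Delta\le0.
\end{equation}

\begin{lemma}\label{rel}
One has $H^k(U,U^\circ)=0$ for $k\le2$. The map $\pi^*\colon H^k(D,D^\circ)\to H^k(U,U^\circ)$ is injective for all $k$. Under \eqref{star} it is bijective for $k=3$.
\end{lemma}

\begin{proof}
Put $A=D\cap\Delta$ and $Z=\pi^{-1}(A)$. Cup product and integration give the Alexander duality isomorphisms
\[
H^k(D,D^\circ)\cong H^{4-k}_c(A)^*,\qquad H^k(U,U^\circ)\cong H^{8-k}_c(Z)^*.
\]
The Leray spectral sequence $H^p_c(A;R^q\pi_*\R)\Rightarrow H^{p+q}_c(Z)$ is concentrated in $p\le1$, $q\le4$. So $H^i_c(Z)=0$ for $i\ge6$, which is the first claim, and
\begin{equation}\label{five}
H^5_c(Z)=H^1_c(A;R^4\pi_*\R).
\end{equation}

Define $\varphi\colon H^{4-k}_c(A)\to H^{8-k}_c(Z)$ by $\varphi(c)=\pi^*c\cup[\Phi]$. By \eqref{fub}, its transpose satisfies $\varphi^t\circ\pi^*=v\cdot\mathrm{id}$. Hence $\pi^*$ is injective, and it is bijective whenever $\varphi$ is onto.

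Let $k=3$. If $\dim\Delta\le0$, the group \eqref{five} vanishes. If all fibers are irreducible, then $[\Phi]$ defines an isomorphism of sheaves $\R\to R^4\pi_*\R$, and $\varphi$ is the induced map on $H^1_c(A;-)$. In both cases $\varphi$ is onto.
\end{proof}

The next proposition adapts the argument of \cite[Section 3]{LMR} to the open manifold $X^\circ$.

\begin{prop}\label{fiber}
The regular fiber $F$ is spin, $b^1(F)=0$, and there is an integer $m\ge1$ with
\[
b^2_+(F)=4m-1,\qquad\chi(F)=24m,\qquad\sigma(F)=-16m.
\]
Moreover, $H^*(U^\circ)\cong H^*(D^\circ)\otimes H^*(F)$ as modules over $H^*(D^\circ)$.
\end{prop}

\begin{proof}
Lemma \ref{rel} gives $H^1(X^\circ)=H^1(X)=0$. The pullback $H^*(B^\circ)\to H^*(X^\circ)$ is injective, since the fiber integral of $\pi^*a\wedge\Phi$ is $va$. Thus no differential enters the bottom row of the Serre spectral sequence of $X^\circ\to B^\circ$, whose coefficients are constant by Lemma \ref{gp}. It follows that $H^1(F)=0$, hence $H^3(F)=0$, and then that $H^2(X^\circ)\to H^2(F)$ is onto. As $[\Phi]$ spans $H^4(F)$, the Leray--Hirsch theorem gives the last claim.

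The normal bundle of $F$ is trivial, so $\Lambda^2_+TF$ is trivial by \eqref{plus}. Its classes $w_2$ and $p_1$ are $w_2(F)$ and $2\chi(F)+3\sigma(F)$, so both vanish. With $b^1(F)=0$ this yields $\sigma(F)=-4(1+b^2_+(F))$ and $\chi(F)=6(1+b^2_+(F))$. By Rokhlin's theorem, $4$ divides $1+b^2_+(F)$.
\end{proof}

\begin{prop}\label{parity}
If $m$ is odd, then $B$ is spin.
\end{prop}

\begin{proof}
Let $g\colon S^2\to B^\circ$ be smooth, let $q\colon Y\to S^2$ be the pulled back bundle, and let $V$ be its vertical tangent bundle. By \eqref{plus}, $\Lambda^2_+V\cong q^*E$ with $E=g^*\Lambda^2_+TB$. We may take this isomorphism to be an isometry, and orient $E$ so that it preserves orientations. Note that $w_2(E)=g^*w_2(B)$.

Viewing $2$-forms as skew endomorphisms makes $\R\oplus\Lambda^2_+V\subset\operatorname{End}(V)$ a bundle of quaternion algebras. Its product is determined by the metric and orientation of $\Lambda^2_+V$, so it is the pullback of a bundle of quaternion algebras $\mathcal A=\R\oplus E$ on $S^2$. For $s\in S^2$ define
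\[
\mathcal D_s\colon C^\infty(Y_s,\mathcal A_s)\to\Gamma(TY_s),\qquad \mathcal D_su=\sum_{i=1}^4(\partial_{e_i}u)(e_i),
\]
where $(e_i)$ is a local orthonormal frame. This operator commutes with left multiplication by $\mathcal A_s$.

In a standard basis $1,I_1,I_2,I_3$ of $\mathcal A_s$ we have $\mathcal D_su=\nabla u_0+\sum_kI_k\nabla u_k$. So $\mathcal D_s$ has the same principal symbol as the elliptic operator
\[
\Omega^0\oplus\Omega^2_+\to\Omega^1,\qquad(u_0,\eta)\mapsto du_0-d^*\eta.
\]
The latter is onto because $b^1(F)=0$. Therefore $\operatorname{ind}\mathcal D=[\R\oplus H^+]$ in $KO(S^2)$, where $H^+$ is the bundle of harmonic self-dual forms. This bundle is trivial, since the space of maximal positive subspaces of $H^2(F)$ is contractible.

On the other hand, adding some $\mathcal A^N$ to the domain makes the family $\mathcal D$ surjective and keeps it $\mathcal A$-linear. So $\operatorname{ind}\mathcal D$ is a difference of bundles of $\mathcal A$-modules. Each such bundle over $S^2$ is free: if nonzero, it has real rank at least four, hence a nowhere vanishing section, which generates a summand $\mathcal A$. The index has rank $1+b^2_+(F)=4m$, so it equals $m[\mathcal A]$. Taking $w_2$ gives $m\cdot g^*w_2(B)=0$. By Lemma \ref{gp}, every class in $H_2(B;\Z)$ is represented by some $g$.
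\end{proof}

We now pass from $X^\circ$ to $X$.

\begin{prop}\label{coh}
Assume \eqref{star}. Then $H^0(U)=\R$, $H^1(U)=H^3(U)=0$, and for a regular fiber $F\subset U$ the sequence
\[
0\to H^2(D)\xrightarrow{\pi^*}H^2(U)\to H^2(F)\to0
\]
is exact. In particular, $b^3(X)=0$ and $b^2(X)=b^2(B)+24m-2$.
\end{prop}

\begin{proof}
By Proposition \ref{fiber} and Lemma \ref{gp}, we have $H^0(U^\circ)=\R$, $H^1(U^\circ)=0$ and $H^3(U^\circ)=\pi^*H^3(D^\circ)$, and the displayed sequence is exact for $(D^\circ,U^\circ)$ in place of $(D,U)$. By Lemma \ref{rel}, restriction $H^k(U)\to H^k(U^\circ)$ is bijective for $k\le1$ and injective for $k=2$. Let $\delta$ denote the connecting maps of the two pairs. Since $H^3(D)=0$, the map $\delta\colon H^k(D^\circ)\to H^{k+1}(D,D^\circ)$ is onto for $k=2$ and injective for $k=3$. Lemma \ref{rel} then gives
\begin{equation}\label{onto}
H^3(U,U^\circ)=\delta\,\pi^*H^2(D^\circ).
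\end{equation}

Given $x\in H^2(U^\circ)$, use \eqref{onto} to choose $a$ with $\delta(x-\pi^*a)=0$. Then $x-\pi^*a$ extends to $U$ and agrees with $x$ on $F$. So $H^2(U)\to H^2(F)$ is onto.

If $x\in H^2(U)$ vanishes on $F$, then $x|_{U^\circ}=\pi^*a$ for some $a\in H^2(D^\circ)$, and $\pi^*\delta a=0$. By Lemma \ref{rel}, $\delta a=0$. So $a$ extends to $D$, and $x$ is the pullback of the extension. Injectivity of $\pi^*$ on $H^2(D)$ follows from \eqref{fub} and Poincar\'e duality.

Finally, \eqref{onto} shows that $H^3(U)$ is the kernel of $\delta$ on $H^3(U^\circ)=\pi^*H^3(D^\circ)$. This kernel is zero, because $\delta\pi^*=\pi^*\delta$ is injective on $H^3(D^\circ)$.
\end{proof}

\begin{theorem}\label{num}
Suppose that all fibers are irreducible. Then every fiber has the Betti numbers of $F$, there is an isomorphism $H^*(X)\cong H^*(B)\otimes H^*(F)$ of $H^*(B)$-modules, and
\begin{equation}\label{dio}
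m\big(b^2_-(B)-3b^2_+(B)-2\big)=2\hat A(X).
\end{equation}
\end{theorem}

\begin{proof}
Choose classes $x_i\in H^2(X)$ that restrict to a basis of $H^2$ on one regular fiber, and hence on all of them. By Proposition \ref{coh}, they form a basis of $H^2(U)$ for every ball $D$. Passing to direct limits and using irreducibility, we see that $1$, the $x_i$ and $[\Phi]$ restrict to a basis of $H^*(F_b)$ for every $b\in B$. Thus the sheaves $R^q\pi_*\R$ are constant and spanned by global classes. The Leray spectral sequence degenerates, and these classes form a basis of $H^*(X)$ over $H^*(B)$.

In particular, $\chi(X)=24m\chi(B)$. The line $\pi^*H^4(B)\subset H^4(X)$ is isotropic. By \eqref{fub}, its orthogonal complement modulo the line itself is $H^2(B)\otimes H^2(F)$, with the product of the two intersection forms. Hence $\sigma(X)=-16m\sigma(B)$. Substituting into $48\hat A=3\sigma-\chi$ gives \eqref{dio}.
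\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

Suppose that $\cH^2(\Delta)=0$. By \eqref{fub}, $\int_X(\pi^*a)^2\cup[\Phi]=v\int_Ba^2$ for $a\in H^2(B)$. So, as in \cite{LMR}, full holonomy forces $B$ to be negative-definite.

\begin{proof}[Proof of Theorem \ref{A}]
Assume $\cH^2(\Delta)=0$ and put $N=\pi^*H^2(B)$. By \eqref{dio} and Proposition \ref{coh}, $\dim N\ge3$. The products of elements of $N$ span the line $\pi^*H^4(B)$, which contains the Poincar\'e dual of $F$ by \eqref{fub}. We go through the cases of Theorem \ref{hol}.

\emph{Holonomy $\Spin(7)$.} Here $b^2_+(B)=0$, so \eqref{dio} gives $(m,b^2(B))=(1,4)$ or $(2,3)$. In the first case $B$ is spin by Proposition \ref{parity} and has signature $-4$, contrary to Rokhlin's theorem. In the second case $B$ is homeomorphic to $\#^3\overline{\mathbb{CP}}{}^2$ by \cite{Do83,Fr}, and $b^2(F)=46$. Theorem \ref{num} gives the stated Betti numbers of $X$ and of the fibers.

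It remains to see that $\Delta\ne\emptyset$, and here we argue as in \cite{LMR}. Suppose $\pi$ is a fiber bundle. Then $\pi_2(B)\to\pi_1(F)$ is onto. Its image lies in the Gottlieb group, which is trivial because $\chi(F)\ne0$ \cite[Theorem IV.1]{Go}. So $F$ is simply-connected. The mod $2$ Serre spectral sequence is then concentrated in even degrees, and $\pi^*$ is injective mod $2$. Since $X$ is spin, $w_2(V\pi)=\pi^*w_2(B)$. Since $\sigma(B)$ is odd, $w_2(B)^2\neq0$. Hence $w_2(V\pi)^2\ne0$, which contradicts Theorem \ref{C} with $m=n=2$.

\emph{Holonomy $\SU(4)$.} All classes in $N$ have type $(1,1)$, so the Poincar\'e dual of $F$ has type $(2,2)$ and $\int_F\Omega=0$. Therefore $\vol(F)=\int_F\omega^2/2$, and $F$ is a complex surface by Wirtinger's inequality. It is K\"ahler with $b^2_+(F)\ge3$, so $h^{2,0}(F)>0$. But $H^2(X)\to H^2(F)$ is onto by Proposition \ref{coh}, and $h^{2,0}(X)=0$. This is a contradiction.

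\emph{Holonomy $\Sp(2)$.} The space $\operatorname{Sym}^2N$ has dimension at least six and injects into a line, which is absurd.

\emph{The case $X=S_1\times S_2$.} Write $a\in N$ as $a_1+a_2$ with $a_i\in H^2(S_i)$. The middle K\"unneth component of $a^2$ is $2a_1\otimes a_2$. Suppose it is nonzero for some $a$. For all $a'\in N$ near $a$, the tensor $a_1'\otimes a_2'$ is then a nonzero multiple of $a_1\otimes a_2$, so $a'\in\R a_1\oplus\R a_2$. This contradicts $\dim N\ge3$.

Thus $N\subset H^2(S_1)\cup H^2(S_2)$, and we may assume $N\subset H^2(S_1)$. The Poincar\'e dual of $F$ is then a multiple of $[\vol_{S_1}]$. As $\vol_{S_1}\wedge\Phi=\vol_{S_1}\wedge\vol_{S_2}$, we get $\vol(F)=\int_F\vol_{S_2}$. So every regular fiber is everywhere tangent to the second factor, and has the form $\{p\}\times S_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first part follows from Proposition \ref{fiber}. For the second, assume $\cH^1(\Delta)=0$. Then $\cH^2(\Delta)=0$ and $\dim\Delta\le0$, so Proposition \ref{coh} gives $b^3(X)=0$ and $b^2(X)=b^2(B)+24m-2\ge22$. If $m\ge2$, then $b^2(X)\ge46$. If $m=1$ and the holonomy is $\Spin(7)$, then $B$ is negative-definite and, by Proposition \ref{parity}, spin. Donaldson's theorem \cite{Do83} gives $b^2(B)=0$, so $b^2(X)=22$.
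\end{proof}

\section{Proof of Theorem \ref{C}}

Let $\pi\colon Y\to B$ be as in Theorem \ref{C}. Since $F$ is simply-connected and spin, the Serre spectral sequence shows that $w_2(V\pi)$ is pulled back from $B$. As $H^3(B;\Z)$ has no torsion, $w_2(V\pi)\equiv\pi^*a\pmod2$ for some $a\in H^2(B;\Z)$. It suffices to prove
\begin{equation}\label{goal}
\binom{m+n-1}{n}a^n\equiv0\pmod2 .
\end{equation}

\subsection{The twisted family monopole map}

Let $L\to B$ be a Hermitian line bundle with $c_1(L)=a$, and let $P\to B$ be its unit circle bundle.

\begin{definition}
A \textbf{twisted quaternionic bundle} is a Hermitian bundle $W\to B$ with antiunitary maps $J_\ell\colon W_b\to W_b$, depending continuously on $\ell\in P$, where $b$ is the image of $\ell$, such that $J_\ell^2=-1$ and $J_{z\ell}=zJ_\ell$ for $z\in S^1$.
\end{definition}

These are the modules over the algebra bundle $\C\oplus L$ of \cite[Section 5.3]{LMR}. Choose a $\Spin^c$-structure on $V\pi$ with determinant $\pi^*L$. Each $\ell\in P_b$ trivializes the determinant over $Y_b$, and so gives a spin structure there. Let $J_\ell$ be the resulting quaternionic structure on spinors. It satisfies $\psi\wedge J_\ell\psi=|\psi|^2\ell$, so $J_{z\ell}=zJ_\ell$. We write $S^E$ for the fiberwise one-point compactification of a vector bundle $E$.

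\begin{prop}[{\cite[Section 5.4]{LMR}}]\label{mono}
There are twisted quaternionic bundles $W^+$ and $W^-$ of complex ranks $2(r+m)$ and $2r$, for some $r$, and a fiberwise pointed map over $B$
\[
f\colon S^{W^+\oplus\R^p}\to S^{W^-\oplus\R^{p+b^2_+(F)}}
\]
with the following properties. It commutes with $S^1$, acting by scalars on $W^\pm$ and trivially on the real summands. It commutes with $(J_\ell,-1)$ for every $\ell$. On $S^{\R^p}$ it is the standard inclusion.
\end{prop}

This is the finite-dimensional approximation of the family monopole map \cite{BF}, \cite[Section 2.3]{BK}, taken with respect to $J$-invariant subbundles. It is written out in \cite{LMR} for the fiber $E(4)$ over a $4$-manifold, and applies unchanged here, for the following reasons. On each fiber the monopole map has the usual $\Pin(2)$-symmetry for every $\ell$. By the quaternionic form of Kuiper's theorem, the Hilbert bundle of negative spinors is a Hilbert sum of copies of $\C\oplus L$, so it is exhausted by invariant subbundles of finite rank. The estimates need only compactness of $B$. Finally, $b^1(F)=0$, the Dirac operator has complex index $2m$, and $H^+$ is trivial as in Proposition \ref{parity}, since $\pi_1(B)=1$.

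From now on we use only the map $f$. If $x\subset W$ is a complex line subbundle, then $Jx:=J_\ell x$ is independent of $\ell$ and orthogonal to $x$. Both $x\oplus Jx$ and its orthogonal complement are twisted quaternionic. Pulling back to a complex projective bundle is injective on mod $2$ cohomology and keeps the integral cohomology torsion-free. So in proving \eqref{goal} we may assume that
\[
W^+=\bigoplus_{i=1}^{r+m}(x_i\oplus Jx_i),\qquad W^-=\bigoplus_{i=1}^{r}(x_i'\oplus Jx_i')
\]
for line bundles $x_i,x_i'$. Put $k=m+n$, so that $2k\ge b^2_+(F)$. After suspending $f$ and composing it with an inclusion, we may also assume that the real summands are $\R^{2q}$ and $\R^{2q+2k}$.

\subsection{Removing the twist}

Write $\Pin(2)=S^1\cup jS^1$. Let $T$ be a second circle group and $G=\Pin(2)\times T$. We let $\Pin(2)$ act trivially on $P$, and $t\in T$ by $\ell\mapsto t^2\ell$. On the pullback to $P$ of a twisted quaternionic bundle, set
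\[
z\cdot(\ell,w)=(\ell,zw),\qquad j\cdot(\ell,w)=(\ell,J_\ell w),\qquad t\cdot(\ell,w)=(t^2\ell,tw)
\]
for $z\in S^1\subset\Pin(2)$ and $t\in T$. This is an action of $G$, because
\[
J_{t^2\ell}(tw)=t^2\,\bar t\,J_\ell w=tJ_\ell w.
\]
On the real summands, $j$ acts by $-1$ and both circles act trivially. The pullback of $f$ to $P$ is then $G$-equivariant.

Let $\varepsilon$ be the complex sign representation of $\Pin(2)$. The real summands are sums of $q$ and $q+k$ copies of $\varepsilon$. Let $h$ denote $\mathbb H$, with $\Pin(2)$ acting on the left and $\C$ on the right.

\begin{lemma}\label{cx}
The pullback of $x\oplus Jx$ to $P$ is isomorphic, as a real $G$-bundle, to $h\otimes_\C y$. Here $y$ is a $T$-equivariant line bundle whose square is the pullback of a line bundle $M\to B$ with $c_1(M)\equiv a\pmod2$.
\end{lemma}

\begin{proof}
Let $y$ be the pullback of $x$, with the $T$-action above. The operators $i$ and $J_\ell$ make the pullback of $x\oplus Jx$ a bundle of left $\mathbb H$-modules, on which $T$ acts $\mathbb H$-linearly. Multiplication identifies it with $\mathbb H\otimes_\C y$. The map $(\ell,\xi\otimes\xi')\mapsto\xi\otimes\xi'\otimes\ell^{-1}$ is $T$-invariant, so $y^2$ is the pullback of $M=x^2\otimes L^{-1}$.
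\end{proof}

Write $y_i,M_i$ and $y_i',M_i'$ for the line bundles attached to $x_i$ and $x_i'$. The source and target of $f$ are now compactified complex $G$-bundles over $P$.

\subsection{The degree in equivariant $K$-theory}

\begin{prop}\label{div}
There is a class $\eta\in K(B)$ with
\[
2\eta\prod_{i=1}^{r+m}(1+M_i)=2^k\prod_{i=1}^r(1+M_i').
\]
\end{prop}

\begin{proof}
Let $R=K_T(P)$. Since $\Pin(2)$ acts trivially on $P$, decomposition into isotypical summands gives $K_G(P)=R(\Pin(2))\otimes R$; compare \cite[Proposition 2.2]{Se}. The representation ring has the basis $1,\varepsilon,h_1=h,h_2,\dots$. Here $h_l$ restricts to $u^l+u^{-l}$ in $R(S^1)=\Z[u^{\pm1}]$, and its character vanishes at $j$.

By the equivariant Thom isomorphism \cite{Se}, $f$ pulls back the Thom class of its target to $d$ times the Thom class of its source, for some $d\in K_G(P)$. Restrict this identity to $S^{\R^{2q}}$, where $f$ is the inclusion. The Euler classes of $h\otimes y$ and $\varepsilon$ are $1-hy+y^2$ and $1-\varepsilon$, so
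\begin{equation}\label{deg}
d\prod_i(1-hy_i+M_i)=(1-\varepsilon)^k\prod_i(1-hy_i'+M_i').
\end{equation}

On restriction to $S^1\times T$ the right side vanishes. The product on the left becomes an element of $R[u^{\pm1}]$ whose leading coefficient is a unit, so it is not a zero divisor. Hence $d$ restricts to zero. Expanding $d$ in the basis above, we find $d=(1-\varepsilon)d_0$ with $d_0\in R$. Evaluating characters at $j$ in \eqref{deg} now gives
\[
2d_0\prod_i(1+M_i)=2^k\prod_i(1+M'_i)\quad\text{in }R.
\]
The element $-1\in T$ acts trivially on $P$, and its eigenbundles split $R$ as $R_+\oplus R_-$. This is a splitting of modules over $R_+=K_{T/\pm1}(P)=K(B)$. Take $\eta$ to be the component of $d_0$ in $R_+$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $\mu_i=M_i-1$ and $\mu_i'=M_i'-1$. These classes are nilpotent. Define homogeneous integer polynomials $s_l$ of degree $l$ by
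\[
\sum_{l\ge0}s_l(\mu,\mu')\,\tau^l=\prod_{i=1}^r(1+\mu_i'\tau)\prod_{i=1}^{r+m}(1+\mu_i\tau)^{-1}.
\]
Since $1+M_i=2(1+\mu_i/2)$ and $k=m+n$, Proposition \ref{div} says that
\[
\eta=\sum_{l\ge0}2^{\,n-1-l}s_l(\mu,\mu')\quad\text{in }K(B)\otimes\mathbb Q.
\]
The terms with $l<n$ lie in $K(B)$. Subtracting them from $\eta$ gives a class $\xi\in K(B)$ with
\[
\operatorname{ch}(\xi)=\tfrac12\,s_n\big(c_1(M),c_1(M')\big)+(\text{terms of degree}>2n).
\]
On a finite complex with torsion-free cohomology, if the Chern character of a class vanishes below degree $2n$, then its component in degree $2n$ is integral \cite[Section 2.5]{AH}. So $s_n(c_1(M),c_1(M'))$ is divisible by $2$.

By Lemma \ref{cx}, all $c_1(M_i)$ and $c_1(M_i')$ are congruent to $a$ modulo $2$. Hence $s_n(c_1(M),c_1(M'))$ is congruent to the coefficient of $\tau^n$ in $(1+a\tau)^{-m}$, which is $(-1)^n\binom{m+n-1}{n}a^n$. This proves \eqref{goal}.

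For the last assertion, $E(2n)$ and $E(2n)\#(S^2\times S^2)$ have $m=n$ and $b^2_+\le4n$, and $\binom{2n-1}{n}$ is odd when $n$ is a power of $2$.
\end{proof}

\end{document}
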